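\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\U}{\mathcal{U}}
\renewcommand{\div}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Asymptotic behaviour of gradient reaction--diffusion systems in dimension three and higher. Localized solutions that approach no equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Key words and phrases:} Reaction--diffusion system, gradient structure, $\omega$-limit set, bounded initial data, quasi-periodic solutions, complex behaviour.

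\noindent{\bf Mathematical Subject Classification 2020:} 35K57, 35B40, 35B15, 35B08.

\begin{abstract}
We study bounded solutions of the translation invariant gradient system $u_t=\Delta u-\nabla V(u)$ in $\R^N$. Gallay and Slijep\v{c}evi\'c proved that, if $N\le2$, the $\omega$-limit set of such a solution always contains an equilibrium. We show that this fails for every $N\ge3$, and in particular in dimension three. For a smooth potential on $\R^7$ we construct a radial solution that vanishes at spatial infinity and is quasi-periodic in time. For $N=3$ its Dirichlet integral has the least possible growth, up to an arbitrarily small power of the logarithm. We also prove that every smooth flow on a closed manifold, multiplied by a fixed irrational rotation, is realized by radial decaying solutions of such a system, with a potential of any prescribed finite smoothness.
\end{abstract}

\section{Introduction}

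We consider the reaction--diffusion system
\begin{equation}\label{eq:main}
u_t-\Delta u+\nabla V(u)=0\qquad\text{in }\R^N\times(0,\infty),
\end{equation}
where $u$ takes values in $\R^m$ and the potential $V:\R^m\to\R$ depends neither on $x$ nor on $t$. In a bounded domain the energy $\int\frac12|\nabla u|^2+V(u)$ decreases and drives every bounded solution to the set of equilibria. In $\R^N$ a bounded solution may have infinite energy. Our aim is to decide whether it must still come close to some equilibrium, on compact sets and along some sequence of times.

For $N\le2$ the answer is affirmative, by the work of Gallay and Slijep\v{c}evi\'c \cite{GS1,GS2}. Their proof uses only the local energy balance, so it applies to any number of components. For $N\ge3$ they exhibited time-periodic solutions of equations $u_t=\Delta u+F(x,u)$, in which the dependence on $x$ is prescribed. The translation invariant case was left open; see the survey \cite{P} for the scalar equation. Bounded solutions with non-stationary limit profiles are known \cite{ER,PY,P}, but in those examples the $\omega$-limit set also contains an equilibrium. In the positive direction, Zelik \cite{Z} proved that gradient systems have zero spatio-temporal entropy in every dimension. To our knowledge, no bounded solution of \eqref{eq:main} without an equilibrium in its $\omega$-limit set has been published, for any $N$ or $m$.

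In this paper we give a negative answer for \eqref{eq:main} in all the remaining dimensions. In Theorem \ref{thm:qp} we construct, for each $N\ge3$, a potential $V\in C_c^\infty(\R^7)$ and a smooth radial solution such that
\[
\lim_{|x|\to\infty}\sup_{t}|u(x,t)|=0,\qquad |u_t(x,t)|^2=a(|x|)>0\quad\text{for all }x,t,
\]
where $a$ is integrable in $\R^N$. This solution is quasi-periodic, and its $\omega$-limit set is a two-dimensional torus without equilibria. For $N=3$ and any given $\delta>0$ it can be chosen so that
\begin{equation}\label{eq:growth}
\sup_t\int_{B_R}|\nabla u(x,t)|^2\,dx\le CR^2(\log R)^{1+\delta},\qquad R\ge2 .
\end{equation}
With $\delta=0$ this is impossible, see Proposition \ref{prop:GS}. Then, in Theorem \ref{thm:univ}, we prove that radial solutions vanishing at infinity can reproduce an arbitrary smooth flow on a closed manifold. In particular the $\omega$-limit set can have positive topological entropy and still contain no equilibrium. Thus $N=3$ is the exact dimension at which the conclusion of \cite{GS1,GS2} is lost for the class of systems \eqref{eq:main}.

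Our construction has some resemblance to the analysis of the heat equation with bounded data in exterior domains by Dom\'inguez-de-Tena and Rodr\'iguez-Bernal \cite{DR}. They compare the solution with a stationary profile times a free solution. Far from the hole, this product leaves as its only residual the cross term between the gradients of the two factors, which they control when $N\ge3$. They then obtain complex behaviour at a fixed point from data placed on a sequence of growing annuli. We also multiply explicit waves by stationary radial profiles, supported on growing annuli, and isolate the cross term. One difference is that we do not treat this term as an error. If the frequencies are the powers of the inverse golden ratio, the cross terms of three consecutive waves form exactly the gradient of a cubic polynomial. Energy then passes inwards from each annulus to the next one, at increasing frequency. The coefficients of the polynomial depend on $|x|$, but for $N\ge3$ they decay like a power. This allows us to remove the dependence on $x$ by means of one more component.

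Several other ingredients have precedents. Handing a solution from one mode to the next recalls the counterexamples to unique continuation, such as \cite{M}. Triads with golden ratio spacing appear in models of turbulent cascades \cite{CM}. Flat potentials were used to build non-convergent gradient trajectories in \cite{PR}. The idea of realizing a flow by choosing a metric, applying Nash's theorem and reading off the potential comes from Tao \cite{T}.

We stress the limits of the results. They concern systems, and they do not decide the scalar case $m=1$. The potentials are built for the purpose and are not analytic.

The paper is arranged as follows. Section \ref{sec:pre} fixes the notation and contains the positive result in the form we need. In Section \ref{sec:waves} we define the profiles and the waves and compute their residual. Section \ref{sec:qp} contains the construction of the potential and of the quasi-periodic solutions, and Section \ref{sec:complex} the realization of general flows. An appendix states the version of Nash's theorem used there. The letters $c,C$ stand for positive constants whose values may vary.

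\section{Notations and some preliminary results}\label{sec:pre}

We write $r=|x|$ and $\varrho=r^2$, and $B_R$ is the ball of radius $R$ centred at the origin. Radial functions are identified with functions of $r$, and a prime denotes $\partial_r$. The space $C_0(\R^N)$ consists of the continuous maps that vanish at infinity, with the uniform norm. We identify $\C$ with $\R^2$, so the gradient of $z\mapsto\Re(\bar z\,b)$ is $b$. Also $\T^2=(\R/2\pi\mathbb Z)^2$.

All our potentials are at least $C^2$ and compactly supported, so bounded initial data give unique global solutions. Changing $V$ away from the range of a solution and adding a constant, one can make it nonnegative and coercive instead. For a bounded solution, $\omega(u)$ is the set of locally uniform limits of $u(\cdot,t_n)$ with $t_n\to\infty$.

The next result is the argument of \cite{GS1,GS2}, with the bound on the dimension replaced by a growth condition. We include it to show that \eqref{eq:growth} is sharp. Its hypothesis always holds if $N\le2$.

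\begin{proposition}\label{prop:GS}
Let $V\in C^2(\R^m)$ and let $u$ be a bounded solution of \eqref{eq:main} such that
\[
\sup_{t\ge1}\int_{B_R}|\nabla u|^2\le CR^2\log R\qquad\text{for all }R\ge2 .
\]
Then $\omega(u)$ contains an equilibrium.
\end{proposition}

\begin{proof}
For $t\ge1$, parabolic estimates bound $u$, $\nabla u$, $D^2u$ and $u_t$ in H\"older norms. The density $e=\frac12|\nabla u|^2+V(u)$ satisfies $e_t=\div(u_t\cdot\nabla u)-|u_t|^2$. Hence, for $\phi$ Lipschitz with compact support,
\[
\frac{d}{dt}\int\phi^2e\le-\frac12\int\phi^2|u_t|^2+2\int|\nabla\phi|^2|\nabla u|^2 .
\]
Since $\int\phi^2e$ is bounded in time,
\begin{equation}\label{eq:avg}
\limsup_{T\to\infty}\frac1T\int_1^T\!\!\int\phi^2|u_t|^2\le4\sup_{t\ge1}\int|\nabla\phi|^2|\nabla u|^2 .
\end{equation}
Given $1\le n<n'$, let $S=\sum_{j=n}^{n'}1/j$. Take $\phi$ radial, equal to $1$ in $B_{2^n}$, and decreasing linearly by $1/(jS)$ across $2^j\le r\le2^{j+1}$ for $n\le j\le n'$. The right side of \eqref{eq:avg} is at most $C\sum_j j(jS)^{-2}=C/S$, which tends to $0$ as $n'\to\infty$. So there are times $t_n\to\infty$ with $\int_{B_n}|u_t(t_n)|^2\to0$. A subsequence of $u(t_n)$ converges in $C^2_{loc}$, and its limit is an equilibrium.
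\end{proof}

The following terminology lets us ignore logarithmic factors.

\begin{definition}
A smooth function $F(r)$ has \emph{order} $p$ if, for every $j\ge0$ and $\varepsilon>0$,
\[
|(r\partial_r)^jF(r)|\le C_{j,\varepsilon}\,r^{p+\varepsilon}\qquad\text{for }r\ge1 .
\]
For a family of functions $F_k$ defined on intervals $J_k$, the constants must be independent of $k$.
\end{definition}

Orders add under multiplication, $\partial_r$ lowers the order by one, and $\Delta$ lowers it by two. If $F$ has order $p$ and $F\ge c_\varepsilon r^{p-\varepsilon}$ for all $\varepsilon>0$, then $F^s$ has order $sp$ for every real $s$.

The component of the solution that records the distance to the origin will be
\begin{equation}\label{eq:w}
w(r)=\frac1{\log(2+r^2)} .
\end{equation}
It decreases from $w_0=1/\log2$ to $0$, and both $w$ and $1/w$ have order $0$.

\begin{lemma}\label{lem:flat}
Let $F$ be smooth in $(0,\infty)$, of negative order, and an analytic function of $\varrho$ near $\varrho=0$. Then there is $\widetilde F\in C^\infty((-\infty,w_0+\varepsilon_0))$, for some $\varepsilon_0>0$, that vanishes in $(-\infty,0]$ and satisfies $\widetilde F(w(r))=F(r)$. Moreover $\widetilde F'(w(r))$ has the same order as $F$.
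\end{lemma}

\begin{proof}
Since $\varrho=e^{1/w}-2$ is analytic in $w$, the function $\widetilde F$ is smooth for $0<w\le w_0$ and extends beyond $w_0$. We have
\[
\frac{d}{dw}=-\frac{2+r^2}{2r^2w^2}\;r\partial_r ,
\]
and the coefficient has order $0$. So every derivative of $\widetilde F$, as a function of $r$, has the order of $F$. Hence all the derivatives tend to $0$ as $w\to0^+$, and the extension by zero is smooth.
\end{proof}

\section{The profiles and the waves}\label{sec:waves}

From now on $N\ge3$ and $\delta>0$ are fixed. We set
\begin{equation}\label{eq:a}
a(r)=(2+r^2)^{-N/2}\,w(r)^{1+\delta}.
\end{equation}
This function is integrable in $\R^N$, and $a^s$ has order $-Ns$ for all real $s$.

We also fix a smooth function $\tau(r)\ge0$ that is constant near $r=0$ and vanishes for $r\ge3$. It will be zero in Theorem \ref{thm:qp} and is only needed in Section \ref{sec:complex}. Define
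\[
H(r)=\int_0^r(a+\tau)(s)\,s^{N-1}ds,\qquad \psi(r)=\int_0^r\frac{H(s)}{a(s)\,s^{N-1}}\,ds .
\]
Then
\begin{equation}\label{eq:psi}
\div(a\nabla\psi)=a+\tau\qquad\text{in }\R^N .
\end{equation}
The function $H$ is bounded and has order $0$, so $\psi'$ has order $1$. At infinity, $a\nabla\psi$ behaves like a multiple of the gradient of the harmonic function $|x|^{2-N}$. Near the origin $\psi$ is analytic in $\varrho$, because $\psi'(r)=r\,a(r)^{-1}\int_0^1(a+\tau)(rs)s^{N-1}ds$.

We now compute the residual of a radial profile $c$ times the wave $\sqrt a\,e^{i\omega(t+\psi)}$. If $\tau=0$, the only part of it which is out of phase with the wave is the cross term containing $c'\psi'$.

\begin{lemma}\label{lem:res}
Let $\omega\in\R$, let $c$ be smooth, real and radial, and put $A=c\sqrt a$ and $Z=Ae^{i\omega(t+\psi)}$. Then
\[
\Delta Z-Z_t=\Big(\Delta A-\omega^2\psi'^2A+2i\omega\sqrt a\,\psi'c'+i\omega\frac{c\,\tau}{\sqrt a}\Big)e^{i\omega(t+\psi)} .
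\]
\end{lemma}

\begin{proof}
Direct differentiation gives the first two terms, together with $i\omega(2A'\psi'+A\Delta\psi-A)$. Now
\[
2A'\psi'+A\Delta\psi-A=2\sqrt a\,\psi'c'+\frac{c}{\sqrt a}\big(\div(a\nabla\psi)-a\big),
\]
and we use \eqref{eq:psi}.
\end{proof}

Next we choose the frequencies. Let $\lambda=(\sqrt5-1)/2$, so that $\lambda^2+\lambda=1$. For $k\ge0$ put
\begin{equation}\label{eq:freq}
\omega_k=\lambda^k,\qquad d_k=\omega_k^2+\omega_{k+1}^2 .
\end{equation}
Then $\omega_k=\omega_{k+1}+\omega_{k+2}$ and $d_{k+1}=\lambda^2d_k$. For $\theta=(\theta_0,\theta_1)\in\T^2$, define the angles $\theta_k$ by $\theta_{k+2}=\theta_k-\theta_{k+1}$. The vector field
\[
X_0=\omega_0\partial_{\theta_0}+\omega_1\partial_{\theta_1}
\]
generates an irrational linear flow on $\T^2$, and $X_0\theta_k=\omega_k$ for every $k$.

The annuli are defined by
\[
\mu=\frac N2-\frac14\ge\frac54,\qquad q=\lambda^{-1/\mu},\qquad R_k=4q^k,
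\]
\[
J_0=[0,q^{4/3}R_0),\qquad J_k=(q^{-1/3}R_k,\,q^{4/3}R_k)\quad(k\ge1).
\]
The intervals $J_k$ cover $[0,\infty)$. As $\omega_k=(R_k/4)^{-\mu}$, the constants $\omega_k^{\pm1}$ have order $\mp\mu$ on $J_k$.

Fix a smooth nondecreasing $\beta:\R\to[0,\pi/2]$, with $\beta=0$ in $(-\infty,1/3]$ and $\beta=\pi/2$ in $[2/3,\infty)$. Let $\beta_k(r)=\beta(\log_q(r/R_k))$, with $\beta_k(0)=0$. We define the profiles $c_j(r)$, $j\ge0$, by requiring that, on $J_k$,
\begin{equation}\label{eq:c}
c_k=\frac{\cos\beta_k}{\sqrt{d_k}},\qquad
c_{k+1}=\Big(\frac{\cos^2\beta_k}{d_k}+\frac{\sin^2\beta_k}{d_{k+1}}\Big)^{1/2},\qquad
c_{k+2}=\frac{\sin\beta_k}{\sqrt{d_{k+1}}},
\end{equation}
and that all the other $c_j$ vanish. Only consecutive intervals meet. On $J_k\cap J_{k+1}$ we have $\beta_k=\pi/2$ and $\beta_{k+1}=0$, so both prescriptions give $c_{k+1}=c_{k+2}=d_{k+1}^{-1/2}$ and zero for the rest. Hence the $c_j$ are well defined and smooth. Moreover
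\begin{equation}\label{eq:norm}
\sum_j\omega_j^2c_j^2=1,\qquad\text{and}\qquad c_0=c_1=d_0^{-1/2},\quad c_2=0\quad\text{for }r\le4 .
\end{equation}

Finally, let
\[
A_j=c_j\sqrt a,\qquad\varphi_j=\theta_j+\omega_j\psi(r),\qquad Z_j=A_je^{i\varphi_j},\qquad P_j=\Delta A_j-\omega_j^2\psi'^2A_j .
\]
The phases satisfy the resonance relation
\begin{equation}\label{eq:reson}
\varphi_k=\varphi_{k+1}+\varphi_{k+2}.
\end{equation}
We store these infinitely many waves in three complex components:
\begin{equation}\label{eq:z}
z(r,\theta)=(z^0,z^1,z^2),\qquad z^l=\sum_{j\equiv l\ (\mathrm{mod}\ 3)}Z_j .
\end{equation}
Superscripts are read modulo $3$. On $J_k$ we simply have $z^j=Z_j$ for $j=k,k+1,k+2$.

\begin{lemma}\label{lem:orders}
On $J_k$, for $j=k,k+1,k+2$, the function $A_j$ has order $-1/4$ and $P_j$ has order $-3/4$. The functions $A_{k+1}$ and $A_k^2+A_{k+2}^2$ are positive, and their inverses have orders $1/4$ and $1/2$.
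\end{lemma}

\begin{proof}
By \eqref{eq:c}, each $\omega_kc_j$ is a fixed smooth function of $\beta_k$, which has order $0$. The functions $\omega_kc_{k+1}$ and $\omega_k^2(c_k^2+c_{k+2}^2)$ are bounded below by a positive constant independent of $k$. As $\mu-N/2=-1/4$, the claims on the amplitudes follow. The function $\omega_j^2\psi'^2$ has order $2-2\mu\le-1/2$, which gives the claim on $P_j$.
\end{proof}

\section{Quasi-periodic solutions}\label{sec:qp}

We first show that the residuals of the waves are the gradient of a smooth potential that does not depend on $x$.

\begin{proposition}\label{prop:pot}
There are $\varepsilon_0>0$ and a function $V_0\in C^\infty\big((-\infty,w_0+\varepsilon_0)\times\C^3\big)$ such that, with $w$ and $z$ as in \eqref{eq:w} and \eqref{eq:z},
\begin{equation}\label{eq:pot}
\Delta w=\partial_wV_0(w,z),\qquad(\Delta-X_0)z=\nabla_zV_0(w,z)+F_z\qquad\text{in }\R^N\times\T^2 ,
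\end{equation}
where
\begin{equation}\label{eq:Fz}
F_z=\frac{i\tau}{\sqrt a}\big(\omega_0c_0e^{i\varphi_0},\ \omega_1c_1e^{i\varphi_1},\ 0\big).
\end{equation}
\end{proposition}

\begin{proof}
{\bf Step 1.} We construct a potential on each annulus. On $J_k$ define
\[
\alpha_k=\frac{P_kA_k-P_{k+2}A_{k+2}}{A_k^2+A_{k+2}^2},\qquad
g_k=\frac{P_kA_{k+2}+P_{k+2}A_k}{(A_k^2+A_{k+2}^2)A_{k+1}},
\]
\[
\gamma_k=\frac{P_{k+1}-g_kA_kA_{k+2}}{A_{k+1}},\qquad
\Gamma_k=g_k-\frac{2i\lambda\omega_k\psi'\beta_k'}{A_{k+1}} .
\]
For $y=(y^0,y^1,y^2)\in\C^3$ let
\[
W_k(r,y)=\frac{\alpha_k}2\big(|y^k|^2-|y^{k+2}|^2\big)+\frac{\gamma_k}2|y^{k+1}|^2+\Re\big(\Gamma_k\,\overline{y^k}\,y^{k+1}y^{k+2}\big).
\]
We claim that
\begin{equation}\label{eq:local}
(\Delta-X_0)z=\nabla_yW_k(r,z)+F_z\qquad\text{for }r\in J_k .
\end{equation}

By Lemma \ref{lem:res}, the terms containing $\tau$ are exactly $F_z$. We divide the $j$-th component of \eqref{eq:local} by $e^{i\varphi_j}$ and use \eqref{eq:reson}. The claim becomes
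\begin{align}
P_k+2i\omega_k\sqrt a\,\psi'c_k'&=\alpha_kA_k+\Gamma_kA_{k+1}A_{k+2},\label{eq:e1}\\
P_{k+1}+2i\omega_{k+1}\sqrt a\,\psi'c_{k+1}'&=\gamma_kA_{k+1}+\overline{\Gamma_k}A_kA_{k+2},\label{eq:e2}\\
P_{k+2}+2i\omega_{k+2}\sqrt a\,\psi'c_{k+2}'&=-\alpha_kA_{k+2}+\overline{\Gamma_k}A_kA_{k+1}.\label{eq:e3}
\end{align}
The real parts hold by the definitions of $\alpha_k$, $g_k$ and $\gamma_k$. After inserting $\Im\Gamma_k$, the imaginary parts reduce to
\begin{equation}\label{eq:MR}
c_k'=-\lambda\beta_k'c_{k+2},\qquad
\omega_{k+1}c_{k+1}c_{k+1}'=\lambda\omega_k\beta_k'c_kc_{k+2},\qquad
\omega_{k+2}c_{k+2}'=\lambda\omega_k\beta_k'c_k .
\end{equation}
The first and third identities follow from \eqref{eq:c}, using $\sqrt{d_{k+1}}=\lambda\sqrt{d_k}$ and $\omega_{k+2}=\lambda^2\omega_k$. For the second one,
\[
\omega_{k+1}c_{k+1}c_{k+1}'
=\lambda\omega_k\,\frac{\lambda^{-2}-1}{d_k}\,\beta_k'\sin\beta_k\cos\beta_k
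=\frac{\omega_k}{d_k}\,\beta_k'\sin\beta_k\cos\beta_k
=\lambda\omega_k\beta_k'c_kc_{k+2},
\]
where we used $1-\lambda^2=\lambda$. This proves \eqref{eq:local}.

\medskip\noindent{\bf Step 2.} We glue the potentials $W_k$. By Lemma \ref{lem:orders}, $\alpha_k$ and $\gamma_k$ have order $-1/2$ and $g_k$ has order $-1/4$. Since $\beta_k'$ has order $-1$, the function $\Im\Gamma_k$ has order $1/4-\mu\le-1$.

Let $\{\rho_k(r)\}$ be a smooth partition of unity of order $0$ subordinate to $\{J_k\}$. It exists because, for $k\ge1$, the intervals $J_k$ are overlapping translates of each other in the variable $\log r$. Put
\[
W(r,y)=\sum_k\rho_k(r)W_k(r,y).
\]
Then \eqref{eq:local} holds for all $r\ge0$ with $W$ in place of $W_k$. The function $W$ is a real polynomial in $y$ of degree at most three. Its coefficients have order $-1/4$, and they are analytic in $\varrho$ near the origin, where $\rho_0=1$ and $\beta_0=0$. By Lemma \ref{lem:flat}, applied to each coefficient, there is a smooth function $\widetilde W$ on $(-\infty,w_0+\varepsilon_0)\times\C^3$ such that
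\[
\widetilde W(w(r),y)=W(r,y).
\]

\medskip\noindent{\bf Step 3.} It remains to satisfy the equation for $w$. Consider
\[
L=\Delta w-(\partial_w\widetilde W)\big(w(r),z(r,\theta)\big).
\]
The derivative $\partial_w$ acts only on the coefficients of the polynomial. Hence the last term is a locally finite sum over $k$. Its $k$-th summand is supported in $J_k$ and is a combination, with coefficients depending on $r$, of the three quantities $|z^j|^2$ and of $\overline{z^k}z^{k+1}z^{k+2}$ and its conjugate. On $J_k$, by \eqref{eq:reson},
\[
|z^j|^2=A_j^2\quad(j=k,k+1,k+2),\qquad \overline{z^k}z^{k+1}z^{k+2}=A_kA_{k+1}A_{k+2}.
\]
So $L$ does not depend on $\theta$ and contains no oscillating factor. By Lemmas \ref{lem:flat} and \ref{lem:orders}, it is a function of $r$ of order $-1/4$, analytic in $\varrho$ near the origin. Let $\widetilde L$ be the function given by Lemma \ref{lem:flat}, and define
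\[
V_0(w,y)=\widetilde W(w,y)+\int_0^w\widetilde L(s)\,ds ,
\]
decreasing $\varepsilon_0$ if necessary. The added term gives the first equation in \eqref{eq:pot} and does not affect the second one.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:qp}
Let $N\ge3$ and $\delta>0$. There exist $V\in C_c^\infty(\R^7)$ and a smooth map $\U:\R^N\times\T^2\to\R^7$, radial in $x$, such that for every $\theta\in\T^2$ the function
\[
u(x,t)=\U(x,\theta_0+t,\theta_1+\lambda t),\qquad t\in\R,
\]
is a bounded solution of \eqref{eq:main}. Moreover:
\begin{enumerate}
\item[\rm(i)] the map $\theta\mapsto\U(\cdot,\theta)$ is continuous and injective from $\T^2$ into $C_0(\R^N)$, and $\omega(u)$ is its image;
\item[\rm(ii)] $|u_t(x,t)|^2=a(|x|)$ for all $x$ and $t$, with $a$ as in \eqref{eq:a}, and $\omega(u)$ contains no equilibrium;
\item[\rm(iii)] if $N=3$, then \eqref{eq:growth} holds.
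\end{enumerate}
\end{theorem}

\begin{proof}
Take $\tau=0$ and $\U=(w,z)\in\R\times\C^3=\R^7$. This map is smooth, also at $x=0$. By Lemma \ref{lem:orders} it is bounded and tends to zero as $r\to\infty$, uniformly in $\theta$. The closure of its range is therefore a compact subset of the domain of $V_0$. Let $V$ be $V_0$ times a smooth cut-off function equal to $1$ near that set. Since $F_z=0$, the equations \eqref{eq:pot} say that $u$ solves \eqref{eq:main}.

The uniform decay gives the continuity in (i). The value $z(0,\theta)$ is a nonzero multiple of $(e^{i\theta_0},e^{i\theta_1},0)$, which gives the injectivity. As $\lambda$ is irrational, every forward orbit of $X_0$ is dense in $\T^2$, and (i) follows.

At each point, the nonzero waves lie in different components of $z$. Thus \eqref{eq:norm} gives
\[
|u_t|^2=\sum_j\omega_j^2A_j^2=a .
\]
The solution through any point of $\omega(u)$ is of the same form, so it is not stationary. This proves (ii).

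Finally, again by \eqref{eq:norm},
\[
|\nabla u|^2=w'^2+\sum_jA_j'^2+a\psi'^2 .
\]
Let $N=3$ and $r\ge2$. The first two terms are $O(r^{-2})$, while
\[
a\psi'^2=\frac{H^2}{a\,r^4}\le C\,\frac{(\log r)^{1+\delta}}{r}.
\]
Integrating over $B_R$ we obtain (iii).
\end{proof}

\begin{remark}
The dimension enters through the choice of $\mu$. At distance $r$ the frequency is about $r^{-\mu}$. Up to logarithms, the amplitude is $r^{\mu-N/2}$ and the wave number is $r^{1-\mu}$. We need both to decay, that is, $1<\mu<N/2$. This is possible exactly when $N\ge3$.
\end{remark}

\begin{remark}
Theorem \ref{thm:qp} also provides solutions with the same properties for the damped wave system $\epsilon u_{tt}+u_t=\Delta u-\nabla V(u)$, $\epsilon>0$, whose scalar version is the model in \cite{GS1}. One only has to add $\epsilon\omega_j^2A_j$ to $P_j$, which does not change its order.
\end{remark}

\section{Complex asymptotic behaviour}\label{sec:complex}

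The waves of Section \ref{sec:waves} carry a constant flux of energy towards the origin. We now use this flux to sustain a prescribed dynamics.

\begin{theorem}\label{thm:univ}
Let $N\ge3$ and $K\ge2$, and let $Y$ be a smooth vector field on a closed manifold $M$. Put $\Sigma=M\times\T^2$ and $X=Y+X_0$, and denote the flow of $X$ by $X^t$. There exist an integer $m$, a potential $V\in C_c^K(\R^m)$ and a continuous injective map $\sigma\mapsto\U(\cdot,\sigma)$ from $\Sigma$ into the radial functions of $C_0(\R^N)$, such that
\[
u(x,t)=\U(x,X^t\sigma),\qquad t\in\R,
\]
is a classical solution of \eqref{eq:main} for every $\sigma\in\Sigma$. The image of this map contains no equilibrium.
\end{theorem}

\begin{proof}
Fix smooth functions $\kappa_1,\kappa_2:[0,\infty)\to[0,1]$ with
\[
\kappa_1=0\ \text{ for }r\le1,\quad\kappa_1=1\ \text{ for }r\ge2,\qquad
\kappa_2=1\ \text{ for }r\le5/2,\quad\kappa_2=0\ \text{ for }r\ge3 .
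\]
Let $w$, $z$ and $V_0$ be as in Proposition \ref{prop:pot}, with $\tau=\kappa_2^2$. We add two groups of components, $\zeta$ and $\eta$. They are chosen so that the total residual, regarded as a $1$-form on $[0,\infty)\times\Sigma$, is exact. Below, $d$ is the differential on this product.

\medskip\noindent{\bf Step 1.} We construct $\zeta$, which solves a linear equation for large $r$. Let $E:M\to\R^n$ be a smooth embedding, let $Y^s$ be the flow of $Y$, and let $G(r,s)=(4\pi s)^{-N/2}e^{-r^2/4s}$. For $\Lambda>0$, $r>0$ and $p\in M$, put
\[
\zeta_0(r,p)=\int_0^\infty e^{-\Lambda^2s}G(r,s)\,E(Y^{-s}p)\,ds,\qquad
\Phi(r)=\int_0^\infty e^{-\Lambda^2s}G(r,s)\,ds .
\]
We have $\|E\circ Y^{-s}\|_{C^{K+5}(M)}\le Ce^{Cs}$. So, for large $\Lambda$, the map $\zeta_0$ is of class $C^{K+5}$ and tends to zero as $r\to\infty$, uniformly in $p$. Since $Y[E\circ Y^{-s}]=-\partial_s[E\circ Y^{-s}]$ and $G(r,0^+)=0$, an integration by parts in $s$ gives
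\begin{equation}\label{eq:tail}
(\Delta-Y-\Lambda^2)\zeta_0=0\qquad\text{for }r>0 .
\end{equation}

We claim that $\zeta_0(r,\cdot)/\Phi(r)\to E$ in $C^1(M)$ as $\Lambda\to\infty$, uniformly for $2\le r\le4$. Indeed, for any $s_0>0$, the part $s\ge s_0$ of both integrals is $O(e^{-\Lambda^2s_0})$, in $C^1(M)$ for the first one. On the other hand $\Phi(r)\ge c(s_0)e^{-\Lambda^2s_0/2}$. Finally, $E\circ Y^{-s}$ is $C^1$-close to $E$ for $s\le s_0$ if $s_0$ is small. This proves the claim.

We fix $\Lambda$ so large that $\zeta_0(r,\cdot)$ is an embedding of $M$ for $2\le r\le4$. For a small $\varepsilon>0$ to be chosen, let
\[
\zeta=\varepsilon\kappa_1\zeta_0,\qquad F_\zeta=(\Delta-X-\Lambda^2)\zeta .
\]
By \eqref{eq:tail},
\[
F_\zeta=\varepsilon\big(\zeta_0\Delta\kappa_1+2\kappa_1'\partial_r\zeta_0\big),
\]
which is supported in $1\le r\le2$. Thus $F_\zeta\cdot d\zeta=\varepsilon^2\Xi$, where $\Xi$ is a $C^{K+4}$ form independent of $\varepsilon$. Define $h_1=-\int_r^\infty\Xi(\partial_r)\,dr$. The form $\Xi-dh_1$ has no $dr$ component, so it is a family $\Xi_r$ of $1$-forms on $\Sigma$. This family is of class $C^{K+3}$, vanishes for $r\ge2$, and does not depend on $r$ for $r\le1$. We have
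\begin{equation}\label{eq:formzeta}
F_\zeta\cdot d\zeta=\varepsilon^2\,dh_1+\varepsilon^2\,\Xi_r .
\end{equation}

\medskip\noindent{\bf Step 2.} We construct $\eta$. The form
\[
\vartheta=d_0^{-1}(\omega_0\,d\theta_0+\omega_1\,d\theta_1)
\]
satisfies $\vartheta(X)=1$. Fix $\varepsilon$ so small that $\vartheta_r=\vartheta+\varepsilon^2\Xi_r$ satisfies $\vartheta_r(X)\ge1/2$. Take any smooth metric $g_*$ on $\Sigma$, and define
\[
g_r(v,v)=\frac{\vartheta_r(v)^2}{\vartheta_r(X)}+g_*(\pi_rv,\pi_rv),\qquad\pi_rv=v-\frac{\vartheta_r(v)}{\vartheta_r(X)}X .
\]
Each $g_r$ is a Riemannian metric on $\Sigma$, and $g_r(X,\cdot)=\vartheta_r$. The family is constant for $r\le1$ and for $r\ge2$.

Consider the $C^{K+3}$ metric $d\varrho^2+g_{\sqrt\varrho}$ on $[-1,17]\times\Sigma$, where $g_{\sqrt\varrho}$ means $g_0$ for $\varrho<0$. Interpolating between its two ends, we extend it to a metric on a closed manifold $S^1\times\Sigma$. By Corollary \ref{cor:sphere}, it has a $C^{K+3}$ isometric embedding $\iota$ with $|\iota|$ constant. Put
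\[
\eta(r,\sigma)=\kappa_2(r)\,\iota(r^2,\sigma),\qquad F_\eta=(\Delta-X)\eta ,
\]
with $\eta=0$ for $r\ge3$. Let $v$ be a vector field on $\Sigma$. Since $\iota$ is isometric and $|\iota|$ is constant,
\[
\eta_r\cdot v\eta=0,\qquad|\eta_r|^2=\kappa_2'^2|\iota|^2+4r^2\kappa_2^2,\qquad X\eta\cdot v\eta=\kappa_2^2\,\vartheta_r(v).
\]
In particular $|\eta_r|^2$ depends only on $r$. It follows that
\[
\Delta\eta\cdot v\eta=r^{1-N}\partial_r\big(r^{N-1}\eta_r\cdot v\eta\big)-\tfrac12v|\eta_r|^2=0 ,
\]
and that
\[
F_\eta\cdot\eta_r=\tfrac12\partial_r|\eta_r|^2+\frac{N-1}r|\eta_r|^2=:e(r).
\]
The function $e$ vanishes for $r\ge3$ and equals $4Nr$ near the origin. We have obtained
\begin{equation}\label{eq:formeta}
F_\eta\cdot d\eta=-\kappa_2^2\,\vartheta_r+e(r)\,dr .
\end{equation}

\medskip\noindent{\bf Step 3.} We check that the residual is exact. Let
\[
\U=(w,z,\zeta,\eta),\qquad V_1=V_0(w,z)+\tfrac12\Lambda^2|\zeta|^2 .
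\]
By \eqref{eq:pot},
\[
F:=(\Delta-X)\U-\nabla V_1(\U)=(0,F_z,F_\zeta,F_\eta),
\]
and $F$ vanishes for $r\ge3$. Since $dZ_j=(A_j'\,dr+iA_j\,d\varphi_j)e^{i\varphi_j}$, formulas \eqref{eq:Fz} and \eqref{eq:norm} give
\[
F_z\cdot dz=\tau\sum_{j=0,1}\omega_jc_j^2\,d\varphi_j=\kappa_2^2(\vartheta+\psi'\,dr).
\]
We add \eqref{eq:formzeta} and \eqref{eq:formeta} to this identity. As $\kappa_2=1$ wherever $\Xi_r\ne0$, the terms in $\vartheta$ and $\Xi_r$ cancel. Hence
\begin{equation}\label{eq:exact}
F\cdot d\U=dh,\qquad h=\varepsilon^2h_1-\int_r^\infty(\kappa_2^2\psi'+e)\,dr ,
\end{equation}
and $h=0$ for $r\ge3$.

\medskip\noindent{\bf Step 4.} We absorb the residual into the potential. Now we use $\varrho$ as the radial coordinate, in which $\Delta=4\varrho\,\partial_\varrho^2+2N\partial_\varrho$. For some $\varrho_0>0$, the formulas above extend $\U$, $F$ and $h$ to $\mathcal P=(-\varrho_0,16)\times\Sigma$. The map $\U$ is of class $C^{K+3}$, and $F$ and $h$ are of class $C^{K+1}$. By continuity, \eqref{eq:exact} holds for all $\varrho\ge0$.

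The map $\U$ is an embedding of $\mathcal P$. Indeed, its component $w$ is a function of $\varrho$ with negative derivative. For fixed $\varrho\le25/4$, the component $\eta$ embeds $\Sigma$. For fixed $\varrho\in[4,16)$, the component $\zeta$ embeds $M$ and the component $z$ embeds $\T^2$.

Let $\Pi$ be the $C^{K+2}$ projection of a tubular neighbourhood of $\U(\mathcal P)$ onto $\mathcal P$, so that $\Pi\circ\U$ is the identity. Let $\chi$ be a smooth function with compact support in this neighbourhood, equal to $1$ near $\U([0,9]\times\Sigma)$. We also require that the first coordinate be larger than $w(4)$ on the support of $\chi$. For $y\in\R^m$ define
\[
V_2(y)=\chi(y)\Big[h(\Pi y)+F(\Pi y)\cdot\big(y-\U(\Pi y)\big)\Big].
\]
At a point $y=\U(\varrho,\sigma)$ with $0\le\varrho\le9$, and for any $v\in\R^m$, \eqref{eq:exact} gives
\[
\nabla V_2\cdot v=dh(D\Pi\,v)+F\cdot v-F\cdot d\U(D\Pi\,v)=F\cdot v .
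\]
If $9<\varrho<16$, the bracket vanishes near $y$. If $\varrho\ge16$, then $y$ is outside the support of $\chi$. In both cases $\nabla V_2=0=F$. Therefore
\[
(\Delta-X)\U=\nabla(V_1+V_2)(\U)\qquad\text{in }\R^N\times\Sigma .
\]

We take for $V$ the product of $V_1+V_2$ and a cut-off function equal to $1$ near the closure of the range of $\U$. Then $\U(x,X^t\sigma)$ solves \eqref{eq:main}. All the components of $\U$ tend to zero at infinity uniformly in $\sigma$, so $\sigma\mapsto\U(\cdot,\sigma)$ is continuous into $C_0(\R^N)$. It is injective because $\eta(0,\cdot)$ is. Finally $|u_t|^2\ge|z_t|^2=a>0$, so none of these solutions is stationary.
\end{proof}

\begin{corollary}
For every $N\ge3$ and $K\ge2$ there are a potential $V\in C_c^K(\R^m)$, for some $m$, and a radial initial datum $u_0\in C_0(\R^N)$ with the following property. The solution of \eqref{eq:main} has a relatively compact orbit in $C_0(\R^N)$, and its $\omega$-limit set has positive topological entropy and contains no equilibrium.
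\end{corollary}

\begin{proof}
Let $Y$ generate the geodesic flow on the unit tangent bundle $M$ of a closed hyperbolic surface. This flow has positive entropy and is mixing for the Liouville measure. Its product with the ergodic flow of $X_0$ is then ergodic for a measure of full support. Hence some $\sigma\in\Sigma$ has a dense forward orbit. For $u_0=\U(\cdot,\sigma)$, Theorem \ref{thm:univ} shows that the dynamics on $\omega(u)$ is conjugate to $X^t$ on $\Sigma$.
\end{proof}

\appendix
\section{Isometric embeddings}

We recall the following theorem of Nash \cite{N}.

\begin{theorem}
Let $3\le k\le\infty$. Every closed manifold with a Riemannian metric of class $C^k$ has an isometric embedding of class $C^k$ into some Euclidean space.
\end{theorem}

\begin{corollary}\label{cor:sphere}
The embedding can be chosen with values in a sphere centred at the origin.
\end{corollary}

\begin{proof}
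Replace each coordinate $y_i$ of the embedding by the pair $\ell\,(\cos(y_i/\ell),\sin(y_i/\ell))$. This preserves the induced metric and makes the norm constant. It also preserves injectivity if $\ell$ is large, because the image is bounded.
\end{proof}

\end{document}
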